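\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\O{\mathcal O}
\def\U{\mathbf U}
\def\dU{\dot{\mathbf U}}
\def\one{\mathbf 1}
\def\Fr{\mathrm{Fr}}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\fu{\mathfrak u}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
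\def\fsp{\mathfrak{sp}}
\def\hG{\widehat G}
\def\hK{\widehat K}
\def\hS{\widehat S}
\def\tG{\widetilde G}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\title[Quantum symmetric spaces over the Frobenius center]{Quantum symmetric spaces as modules over the Frobenius center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song and Zhang proved that, at a root of unity of suitable odd order $\ell$, the quantized coordinate algebra of a symmetric space $S=G/K$ is a finite projective module over $\O[S]$. We prove projectivity over the cyclotomic integers with $2$ inverted, and use this to determine the complex module up to isomorphism. Its $\ell$-th Adams operation is the Bott class of the cotangent bundle of $S$. We then give a necessary and sufficient condition for freeness, valid for every reductive group, involution and order covered by their theorem. For simply connected $G$, the module is free if and only if $S$ is a product of groups, quadrics, and spaces $SL_n/SO_n$, $SL_{2n}/Sp_{2n}$ and $E_6/F_4$. For other isogeny types the answer can depend on $\ell$. We also extend the freeness theorem of Brown, Gordon and Stafford to all connected reductive groups.
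\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $G$ be a connected complex reductive group. Throughout, $\ell>1$ is an odd integer, not divisible by $3$ if $G$ has a factor of type $G_2$, and $\epsilon\in\C$ is a root of unity of order $\ell$.

For $G$ semisimple and simply connected, De Concini--Lyubashenko \cite{DCL94} showed that the quantized coordinate algebra $\O_\epsilon[G]$ is a projective module of rank $\ell^{\dim G}$ over a central copy of $\O[G]$. Brown--Gordon--Stafford \cite{BGS00} strengthened this to freeness; see also \cite{BG02}, and \cite{DRZ00} for $SL_2$. Their proof combines the equality $K_0(G)=\Z$ with the cancellation theorem of Bass.

Now let $\theta$ be an involution of $G$, and put $K=G^\theta$, $S=G/K$ and $d=\dim S$. Bao--Song \cite{BS24} quantized $\O[S]$ over $\Z[q,q^{-1}]$. Song--Zhang \cite[Theorem~A]{SZ26} recently proved that the specialization $\O_\epsilon[S]$ contains $\O[S]$ as a central subalgebra, the Frobenius center, over which it is finite projective of rank $\ell^d$. The group $K_0(S)$ is usually much larger than $\Z$, so the rank does not identify this module, and the argument of \cite{BGS00} does not apply.

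\subsection{Goal}

We strengthen the projectivity theorem of \cite{SZ26} by identifying the $\O[S]$-module $\O_\epsilon[S]$ and deciding when it is free. We keep their assumptions on $\ell$, and make no assumption on $G$ or $\theta$.

\subsection{The module structure}

Let $\Omega$ be the cotangent bundle of $S$ and $\omega$ its determinant. Write $\psi^\ell$ for the $\ell$-th Adams operation on $K_0(S)$. Write $\rho^\ell$ for the Bott class, which is multiplicative on direct sums and takes a line bundle $y$ to $1+y+\dots+y^{\ell-1}$.

For each odd prime $p$, we show in Proposition~\ref{prop:sp} that specialization identifies $K_0(S)$ with the Grothendieck ring of the corresponding symmetric space over $\overline\FF_p$. Direct image under the absolute Frobenius morphism therefore defines an additive endomorphism $\varphi_p$ of $K_0(S)$.

\begin{mainthm}[Theorems~\ref{thm:proj} and~\ref{thm:class}]\label{thm:A}
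\leavevmode
\begin{enumerate}
\item The Frobenius center is defined over $\Z[\frac12,\epsilon]$, and already over this ring the quantum symmetric space is finite projective of rank $\ell^d$ over it.
\item Write $\ell=p_1\cdots p_r$ as a product of primes. Up to isomorphism, $\O_\epsilon[S]$ is the unique finite projective $\O[S]$-module of class $\varphi_{p_1}\cdots\varphi_{p_r}(1)$. In particular, it depends on $\epsilon$ only through $\ell$.
\item If $\xi_1,\dots,\xi_d$ are the Chern roots of $\Omega$, then
\begin{equation}\label{eq:main}
\psi^\ell\big[\O_\epsilon[S]\big]=\rho^\ell(\Omega),
\qquad
\ch\O_\epsilon[S]=\prod_{j=1}^d\frac{\sinh(\xi_j/2)}{\sinh(\xi_j/2\ell)}
\end{equation}
in $K_0(S)$ and $H^*(S,\Q)$, respectively. If $G$ is semisimple and $\ell$ is prime to $|\pi_1(G)|$, the first identity characterizes $\O_\epsilon[S]$ among finite projective modules.
\end{enumerate}
\end{mainthm}

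Part (1) allows us to reduce modulo the primes dividing $\ell$, one at a time. The idea that the quantum Frobenius map reduces to the classical one is due to Lusztig \cite{Lus90}. The relation between the classical Frobenius map and the Bott class is taken from Pink--R\"ossler \cite{PR12}; see \cite{CK22} for a related computation on wonderful compactifications.

\subsection{Freeness}

We say that an irreducible factor of $S$ is of \emph{Jordan type} if it is not of group type and its simply connected form is one of
\[
\mathrm{Spin}_M/\mathrm{Spin}_{M-1},\qquad SL_n/SO_n,\qquad SL_{2n}/Sp_{2n},\qquad E_6/F_4 .
\]
Factors in the first family are called \emph{quadric factors}. The adjoint form of a quadric factor is the complement of a quadric in a projective space $\PP^{M_i-1}$, and we let $y_i\in K_0(S)$ be the pullback of $\O(-1)$; see Section~\ref{sec:factors}. Put $\ell_*=(-1)^{(\ell-1)/2}\ell$.

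\begin{mainthm}[Theorem~\ref{thm:free}]\label{thm:B}
The $\O[S]$-module $\O_\epsilon[S]$ is free if and only if $\rho^\ell(\Omega)=\ell^d$ in $K_0(S)$. This happens if and only if the following three conditions hold:
\begin{itemize}
\item[(i)] every irreducible factor of $S$ is of group type or of Jordan type;
\item[(ii)] $\ell\equiv1\pmod 4$, or $\omega$ is trivial;
\item[(iii)] $\prod_i\big(1+\tfrac12(1-\ell_*^{M_i})(y_i-1)\big)=1$ in $K_0(S)$, where $i$ runs over the quadric factors.
\end{itemize}
\end{mainthm}

Condition (i) comes from the rational Pontryagin classes of the compact form of $S$. Conditions (ii) and (iii) concern $2$-primary torsion. The operation $\psi^\ell$ need not be injective, so \eqref{eq:main} alone does not give sufficiency. For this we prove a divisibility property of Frobenius direct images in Section~\ref{sec:div}.

\subsection{Explicit classification}

For a general quotient of a product with quadric factors, we leave (iii) as an identity in $K_0(S)$. In the following cases the criterion is completely explicit.

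\begin{mainthm}[Corollaries~\ref{cor:sc}, \ref{cor:group} and~\ref{cor:simple}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item If $G$ is semisimple and simply connected, then $\O_\epsilon[S]$ is free over $\O[S]$ if and only if {\rm(i)} holds.
\item For every connected reductive group $G$, the algebra $\O_\epsilon[G]$ is free over $\O[G]$.
\item Let $G$ be simple, of any isogeny type, and $\theta\neq1$. Then $\O_\epsilon[S]$ is free over $\O[S]$ exactly in the following cases:
\begin{itemize}
\item[(a)] $S$ is an affine quadric, or is covered by $SL_{2n}/Sp_{2n}$ with $n\geq3$, or by $E_6/F_4$;
\item[(b)] $G=SL_n/\mu_r$ with $n\geq3$, $\Lie K=\fso_n$, and either $\ell\equiv1\pmod4$, or $n$ is odd, or $n/r$ is even;
\item[(c)] $S=SO_{d+1}/O_d$ and $\ell^{d+1}\equiv1\pmod{2^{\lfloor d/2\rfloor+1}}$.
\end{itemize}
\end{enumerate}
\end{mainthm}

Thus $\O_\epsilon[SL_2/SO_2]$ is always free, $\O_\epsilon[PGL_2/PO_2]$ is free exactly when $\ell\equiv1\pmod4$, and $\O_\epsilon[SL_3/GL_2]$ is never free. As in \cite{BGS00}, freeness is obtained by cancellation, so the proofs do not exhibit a basis.

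\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects what we use about quantum symmetric spaces and Grothendieck rings. Theorem~\ref{thm:A} is proved in Section~\ref{sec:integral}. In Section~\ref{sec:bott} we determine when the Bott class of $\Omega$ is trivial. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:freeness}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum symmetric spaces}

We use the conventions of \cite[Section~2]{SZ26}. Thus $T\subset B$ is a $\theta$-split pair, the orbit $B_\theta=BK/K$ is open in $S$, $X$ is the character lattice of $T$, and $\breve X=(1-\theta)X$. Let $\breve X^+$ be the monoid of dominant weights in $\breve X$, and let $\A=\Z[q,q^{-1}]$.

The modified quantum group $\dU_\A$ is generated by the elements $E_i^{(n)}\one_\lambda$ and $F_i^{(n)}\one_\lambda$. The Hopf algebra $\O_\A[G]$ is spanned by the dual of its canonical basis, and $\O_\A[S]\subset\O_\A[G]$ consists of the forms which are right invariant under the iquantum group $\U^\imath$.

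For a commutative ring $R$ and $\zeta\in R^\times$, the subscript $\zeta,R$ denotes base change along $\A\to R$, $q\mapsto\zeta$. We abbreviate $\O_\epsilon[S]=\O_{\epsilon,\C}[S]$, $R[S]=\O_{1,R}[S]$ and $S_R=\Spec R[S]$, and similarly for $G$. We need four known facts.

\smallskip
\noindent\textbf{(Q1)} (\cite{BS24}, \cite[Section~2.7]{SZ26}.) The $\A$-module $\O_\A[S]$ is free, and $\O_{\zeta,R}[S]$ is the subalgebra of invariant forms in $\O_{\zeta,R}[G]$. The Chevalley group scheme $G_R$ acts on $S_R$. If $k$ is an algebraically closed field of characteristic not $2$, then $S_k=G_k/K_k$, where $K_k$ is the smooth fixed-point group of an involution with the same iroot datum as $\theta$.

\smallskip
\noindent\textbf{(Q2)} (\cite[Proposition~2.2 and Theorem~4.2]{SZ26}.) There is an algebra homomorphism $\Fr_\ell:\dU_{\epsilon,\C}\to\dU_{1,\C}$ with
\begin{equation}\label{eq:Fr}
\Fr_\ell(E_i^{(n)}\one_\lambda)=
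\begin{cases}E_i^{(n/\ell)}\one_{\lambda/\ell}&\text{if }\ell\mid n\text{ and }\lambda\in\ell X,\\0&\text{otherwise,}\end{cases}
\end{equation}
and likewise for $F_i$. Its dual $\Fr_\ell^*$ embeds $\O[S]=\C[S]$ in the center of $\O_\epsilon[S]$.

\smallskip
\noindent\textbf{(Q3)} (\cite[Propositions~3.3, 3.10 and Section~4.2]{SZ26}.) There are elements $f_\mu\in\O_\A[S]$, $\mu\in\breve X^+$, with $f_\mu f_\nu=f_{\mu+\nu}$, which form an Ore set. They are weight vectors, denoted by $\psi_\mu$ in \cite{SZ26}. The localization $\O_\A[B_\theta]$ has an $\A$-basis
\begin{equation}\label{eq:PBW}
x_L^{a_L}\cdots x_1^{a_1}t_1^{b_1}\cdots t_{d-L}^{b_{d-L}},\qquad a_j\geq0,\quad b_j\in\Z,
\end{equation}
where the $x_j$ are dual root vectors and the $t_j$ correspond to a basis of $\breve X$. (The monomials in the $x_j$ differ from the dual PBW basis by powers of $q$, by \cite[1.4.4 and 38.2.3]{Lus93}.) The map $\Fr_\ell^*$ extends to the localizations and takes $f_\mu,x_j,t_j$ to $f_\mu^\ell,x_j^\ell,t_j^\ell$.

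\smallskip
\noindent\textbf{(Q4)} (\cite[Proposition~4.6 and the proof of Lemma~4.8]{SZ26}.) Let $u_i^\pm(a)$ be the simple root subgroups of $G$. For $b\in\C$, the formula $(\tau_bf)(v)=\sum_{n\geq0}b^nf(E_i^{(n)}v)$ defines a linear endomorphism of $\O_\epsilon[S]$ such that $\tau_b-1$ is locally nilpotent and
\[
\tau_b\big(\Fr_\ell^*(g)f\big)=\Fr_\ell^*\big(u_i^+(b^\ell)^*g\big)\,\tau_b(f),\qquad g\in\O[S].
\]
The same holds with $F_i$ and $u_i^-$.

\subsection{Grothendieck rings}\label{sec:K}

Let $Y$ be a smooth connected affine variety over an algebraically closed field. Then $K_0(Y)$ is also the Grothendieck group of coherent sheaves. By Bass's cancellation theorem \cite[IV.3.5]{Bas68}, vector bundles of rank greater than $\dim Y$ are isomorphic as soon as they have the same class. This applies to $\O_\epsilon[S]$, since $\ell^d>d$.

The ring $K_0(Y)$ is a $\lambda$-ring with finite $\gamma$-filtration, and $\psi^\ell$ acts by $\ell^j$ on the $j$-th graded piece \cite{FL85}. Hence $\psi^\ell$ is an automorphism of $K_0(Y)[1/\ell]$, and classes of rank zero are nilpotent. It follows that if $\pi:Y'\to Y$ is finite \'etale of degree prime to $p$, then $\pi^*$ is injective on $p$-primary torsion: $\pi_*\pi^*$ is multiplication by $[\pi_*\O]$, a unit of $K_0(Y)\otimes\Z_{(p)}$.

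The Bott class $\rho^\ell(E)$ is a polynomial in the exterior powers of $E$, so it depends only on $[E]$. By the splitting principle,
\begin{equation}\label{eq:cocycle}
\rho^{pm}(E)=\psi^m\big(\rho^p(E)\big)\,\rho^m(E).
\end{equation}

\begin{lemma}[cf.\ \cite{PR12}]\label{lem:PR}
Suppose that $Y$ has characteristic $p$, and let $F$ be its absolute Frobenius morphism. Then $\psi^p(F_*z)=\rho^p(\Omega_Y)\,z$ for all $z\in K_0(Y)$.
\end{lemma}

\begin{proof}
We have $\psi^p=F^*$. The fibre product of $F$ with itself is a nilpotent thickening of the diagonal. In \'etale coordinates one sees that its graded algebra, for the powers of the ideal of the diagonal, is the quotient $\mathcal T$ of $\operatorname{Sym}\Omega_Y$ by the $p$-th powers of the sections of $\Omega_Y$. By flat base change, $F^*F_*E$ has a filtration with graded bundle $E\otimes\mathcal T$, for every vector bundle $E$. Finally $[\mathcal T]=\rho^p(\Omega_Y)$ by the splitting principle.
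\end{proof}

Write $R(H)$ for the representation ring of an affine group scheme $H$ over a field. Suppose that $Y=G'/H$, where $G'$ is connected reductive with simply connected derived group and $H$ is a closed subgroup scheme. By Merkurjev's theorem \cite{Mer98}, forming associated bundles gives an isomorphism
\begin{equation}\label{eq:Mer}
R(H)\otimes_{R(G')}\Z\xrightarrow{\ \sim\ }K_0(Y),
\end{equation}
where $R(G')\to\Z$ is the dimension.

For compact groups, the next lemma goes back to Minami \cite{Min75} and Steinberg \cite{Ste75}.

\begin{lemma}\label{lem:torsionfree}
If $G$ is semisimple and simply connected, then $K_0(S_k)$ is torsion-free for every algebraically closed field $k$ of characteristic not $2$.
\end{lemma}

\begin{proof}
We omit the subscript $k$. By \cite{Ste68}, $K$ is connected, and $\theta$ preserves a Borel subgroup and a maximal torus in it. Then $\theta$ permutes the corresponding fundamental weights, say with $r$ orbits, and a maximal torus $T_K$ of $K$ has dimension at least $r$.

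Fundamental Weyl characters in the same orbit agree on $K$. So the image $P$ of $R(G)$ in $R(T_K)$ is generated by $r$ elements. Since $R(T_K)$ is finite over $P$, comparison of Krull dimensions shows that $P$ is a polynomial ring over $\Z$. Being a Cohen--Macaulay domain finite over the regular subring $P$, the ring $R(T_K)$ is $P$-projective. The Euler characteristic on the flag variety of $K$ is an $R(K)$-linear retraction $R(T_K)\to R(K)$, so $R(K)$ is $P$-projective as well. By \eqref{eq:Mer}, $K_0(S)=R(K)\otimes_P\Z$ is a projective $\Z$-module.
\end{proof}

\subsection{Irreducible factors}\label{sec:factors}

Let $C$ be the radical of $G$, and let $G_{\rm sc}$ be the simply connected cover of its derived group. The involution lifts to $\hG=G_{\rm sc}\times C$. Put $\hK=(\hG^\theta)^0$ and $\hS=\hG/\hK$.

The group $G_{\rm sc}$ is the product of its minimal $\theta$-stable connected normal subgroups $G_i$. The \emph{irreducible factors} of $S$ are the spaces $S_i=G_i/G_i^\theta$ for which $\theta$ is nontrivial on $G_i$. Thus $\hS$ is the product of the $S_i$ and a torus. A factor is of \emph{group type} if $G_i$ is a product of two simple groups exchanged by $\theta$; otherwise $G_i$ is simple. All this applies equally to $S_k$, whose factors have the same Satake diagrams.

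Over $\C$, a factor of Jordan type is the hypersurface $\{N=1\}$ in a representation $J$ of $G_i$, as in the following table.
\[
\begin{array}{c|c|c|c|c}
\text{type}&G_i&J&N&M=\dim J\\\hline
\text{quadric}&\mathrm{Spin}_M&\C^M&\text{quadratic form}&M\geq3,\ M\neq4\\
\mathrm{AI},\ n\geq3&SL_n&\text{symmetric forms}&\text{determinant}&n(n+1)/2\\
\mathrm{AII},\ n\geq3&SL_{2n}&\text{alternating forms}&\text{Pfaffian}&n(2n-1)\\
\mathrm{EIV}&E_6&\text{Albert algebra}&\text{cubic norm}&27
\end{array}
\]
The symmetric space of the adjoint group is $\PP(J)\setminus\{N=0\}$. For such a factor $S_i$, let $M_i=\dim J$, and let $y_i$ be the pullback of $\O(-1)$ to $S$. Then $y_i^{\deg N}=1$, and $y_i$ is trivial on $S_i$.

Write $\fg=\fk\oplus\fp$ for the eigenspace decomposition of $\Lie G$. The bundle $\Omega$ is associated with $\fp^*\cong\fp$, so it is self-dual and $\omega^2=1$. The center of $\fg$ and the factors of group type contribute trivial summands to $\Omega$. Hence, if condition (i) of Theorem~\ref{thm:B} holds, the Euler sequence gives
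\begin{equation}\label{eq:Euler}
[\Omega]=d+\sum_iM_i(y_i-1),\qquad \omega=\prod_iy_i^{M_i},
\end{equation}
where $i$ runs over the factors of Jordan type.

\section{Integral form and reduction modulo primes}\label{sec:integral}

This section contains the proof of Theorem~\ref{thm:A}.

By \eqref{eq:Fr} and (Q1), the maps $\Fr_\ell$ and $\Fr_\ell^*$ preserve the forms over $\Z[\epsilon]$. By base change we obtain
\[
\Fr_\ell:\dU_{\zeta,R}\to\dU_{1,R},\qquad \Fr_\ell^*:R[S]\to\O_{\zeta,R}[S]
\]
whenever $\zeta\in R$ is a root of the cyclotomic polynomial $\Phi_\ell$. The same applies to every divisor of $\ell$, with $\Fr_1$ the identity.

\subsection{Projectivity}

We carry out the translation argument of \cite[Theorem~4.9]{SZ26} over a ring of algebraic integers.

\begin{theorem}\label{thm:proj}
The scheme $S_{\Z[1/2]}$ is smooth over $\Z[\frac12]$. For $\Lambda=\Z[\frac12,\epsilon]$, the $\Lambda[S]$-module $\O_{\epsilon,\Lambda}[S]$ is finite projective of rank $\ell^d$.
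\end{theorem}

\begin{proof}
Let $R\subset\C$ be the ring of all algebraic integers with $2$ inverted. It is faithfully flat over $\Z[\frac12]$ and over $\Lambda$, so it suffices to prove both assertions over $R$. Let $\mathcal E$ be the quasi-coherent sheaf on $S_R$ defined by $\O_{\epsilon,R}[S]$.

Let $\mu$ be the sum of a finite set of generators of the monoid $\breve X^+$. Inverting $f_\mu$, or $f_\mu^\ell$, inverts every $f_\nu$. By (Q3), the open subscheme $W=\{f_\mu\neq0\}$ of $S_R$ is $T$-stable and is the product of an affine space and a split torus over $R$. Moreover $\mathcal E(W)=\O_{\epsilon,R}[B_\theta]$. This is a free $\O(W)$-module, with basis the $\ell^d$ monomials \eqref{eq:PBW} whose exponents lie in $\{0,\dots,\ell-1\}$.

Every $a\in R$ has an $\ell$-th root $b\in R$. The operator $\tau_b$ of (Q4) preserves $\O_{\epsilon,R}[S]$, and so does its inverse $\sum_{j\geq0}(1-\tau_b)^j$. Hence $\mathcal E$ is isomorphic to its pullback by $u_i^\pm(a)$. Consequently $\mathcal E$ is free of rank $\ell^d$ on $gW$, for every $g$ in the group generated by the $u_i^\pm(R)$.

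We claim that these translates cover $S_R$. Let $R\to k$ be a homomorphism to an algebraically closed field; its image is infinite. The complement of the translates in $S_k$ is closed and stable under the images of the $u_i^\pm(R)$. It is therefore stable under the derived group $G_k'$. It does not meet $W_k$, and $G_k'W_k=G_k'T_kW_k=S_k$ by (Q1). So it is empty, as claimed. Finitely many translates suffice because $S_R$ is affine, and both assertions follow.
\end{proof}

\subsection{Specialization of Grothendieck rings}

Let $p$ be an odd prime and $k=\overline\FF_p$. Let $V_0$ be the ring of Witt vectors of $k$. Fix, once for each $p$, an identification of $\C$ with an algebraic closure of $\operatorname{Frac}V_0$. Let $V$ run over the valuation rings of the finite extensions of $\operatorname{Frac}V_0$ in $\C$.

The scheme $S_V$ is regular. Restriction from $K_0(S_V)$ to the generic fibre is thus surjective, and its kernel consists of direct images from $S_k$. These restrict to zero on $S_k$, whose normal bundle is trivial. Passing to the limit over $V$, we obtain a homomorphism of $\lambda$-rings
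\[
\spc:K_0(S)\longrightarrow K_0(S_k)
\]
such that $\spc[E_\C]=[E_k]$ for every vector bundle $E$ on some $S_V$.

\begin{proposition}\label{prop:sp}
The map $\spc$ is an isomorphism. The component groups of $K$ and $K_k$ are $2$-groups.
\end{proposition}

\begin{proof}
Choose a central extension $\tG$ of $G_{V_0}$ by a split torus such that $\tG$ is split reductive with simply connected derived group. Let $H\subset\tG$ be the stabilizer of the base point of $S_{V_0}$. The orbit map is a morphism of smooth $V_0$-schemes which, by (Q1), is smooth and surjective on geometric fibres. Hence $H$ is smooth and $S_{V_0}=\tG/H$. The geometric fibres of $H$ are extensions of $K$ and $K_k$ by a torus, so they have reductive identity components. By \cite[Proposition~3.1.3]{Con14}, $H^0$ is a reductive group scheme and $H/H^0$ is separated and \'etale.

Let $D$ be the common kernel of the characters in $\breve X$ on the preimage of $T$ in $\tG$. The torsion of its character group is that of $X/\breve X$, which is killed by $2$. So $D$ is the product of a split torus and a constant $2$-group. Its complex fibre is the preimage of $T^\theta$, and therefore $D\subset H$.

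Now $T^\theta$ meets every component of $K$. Indeed, $B\cap K$ does so because $G/K^0$ has only one open $B$-orbit, and $B\cap K$ is the product of $T^\theta$ and a complex unipotent group. Thus every geometric generic point of $H/H^0$ comes from a section of $D$. Every point of the special fibre lies on a section by Hensel's lemma. It follows that $H/H^0$ is a constant $2$-group.

We can now apply a theorem of Achar--Hardesty--Riche \cite[Section~4]{AHR20}. It concerns an extension of a constant finite group of order prime to $p$ by a reductive group scheme, over a strictly Henselian discrete valuation ring of mixed characteristic $(0,p)$. It states that the decomposition map between the representation rings of the geometric fibres is an isomorphism. Hence $R(H_\C)\cong R(H_k)$ and $R(\tG_\C)\cong R(\tG_k)$, compatibly with restriction and dimension. The decomposition map is defined by reducing stable lattices, and an $H_V$-stable lattice gives a vector bundle on $S_V$. So, under \eqref{eq:Mer}, these isomorphisms induce $\spc$.
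\end{proof}

We define $\varphi_p=\spc^{-1}\circ F_*\circ\spc$, where $F$ is the absolute Frobenius morphism of $S_k$.

\subsection{The class of the quantum symmetric space}

\begin{lemma}\label{lem:step}
If $p$ is a prime divisor of $\ell$, then $\big[\O_\epsilon[S]\big]=\varphi_p\big[\O_{\epsilon^p}[S]\big]$.
\end{lemma}

\begin{proof}
Put $m=\ell/p$, the order of $\epsilon^p$. Choose $V$ containing $\epsilon$, and let $\zeta\in k$ be the reduction of $\epsilon$. By Theorem~\ref{thm:proj}, $\O_{\epsilon,V}[S]$ and $\O_{\epsilon^p,V}[S]$ are vector bundles on $S_V$. Their special fibres are $\O_{\zeta,k}[S]$ and $\O_{\zeta^p,k}[S]$, on which $k[S]$ acts through $\Fr_\ell^*$ and $\Fr_m^*$, respectively. We show that the first is $F_*$ of the second.

Since $\zeta^p$ is a root of $\Phi_m$ in $k$, so is $\zeta$. Also $\Phi_p(1)=0$ in $k$. So we have maps $\Fr_m:\dU_{\zeta,k}\to\dU_{1,k}$ and $\Fr_p:\dU_{1,k}\to\dU_{1,k}$, and \eqref{eq:Fr} gives
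\[
\Fr_\ell=\Fr_p\circ\Fr_m .
\]
On the Frobenius twist of a $G_k$-module, $u_i^\pm(a)$ acts as $u_i^\pm(a^p)$ and the weights are multiplied by $p$. By \eqref{eq:Fr}, this is the pullback of the module along $\Fr_p$. Taking matrix coefficients, we get $\Fr_p^*(g)=g^p$ for $g\in\FF_p[G]$. Hence $\Fr_\ell^*(g)=\Fr_m^*(g^p)$ in $\O_{\zeta,k}[S]$ for $g\in\FF_p[S]$.

The $p$-th power map of $k$ induces a ring isomorphism $c:\O_{\zeta,k}[S]\to\O_{\zeta^p,k}[S]$, $a\otimes f\mapsto a^p\otimes f$. As $\Fr_m^*$ is defined over $\Z[q]/(\Phi_m)$, we obtain
\[
c\big(\Fr_\ell^*(g)\big)=\Fr_m^*(g^p)
\]
for $g\in\FF_p[S]$, and then for all $g\in k[S]$ by semilinearity. Thus $c$ is the required isomorphism of $k[S]$-modules.
\end{proof}

\begin{theorem}\label{thm:class}
Write $\ell=p_1\cdots p_r$ with the $p_j$ prime. Then $\O_\epsilon[S]$ is the unique finite projective $\O[S]$-module of class $\varphi_{p_1}\cdots\varphi_{p_r}(1)$, and it satisfies \eqref{eq:main}. If $G$ is semisimple and $\ell$ is prime to $|\pi_1(G)|$, it is the unique finite projective module $E$ with $\psi^\ell[E]=\rho^\ell(\Omega)$.
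\end{theorem}

\begin{proof}
The formula for the class follows by iterating Lemma~\ref{lem:step}, and uniqueness follows from cancellation.

We prove the first identity in \eqref{eq:main} by induction on $r$, the case $r=0$ being trivial. Let $\ell=pm$. Since $\spc$ is an isomorphism of $\lambda$-rings taking $[\Omega]$ to $[\Omega_{S_k}]$, Lemma~\ref{lem:PR} gives $\psi^p\varphi_p(z)=\rho^p(\Omega)z$. By Lemma~\ref{lem:step} and \eqref{eq:cocycle},
\[
\psi^\ell\big[\O_\epsilon[S]\big]
=\psi^m\Big(\rho^p(\Omega)\big[\O_{\epsilon^p}[S]\big]\Big)
=\psi^m\big(\rho^p(\Omega)\big)\rho^m(\Omega)=\rho^\ell(\Omega).
\]
As $\Omega$ is self-dual, $\sum_j\xi_j=0$ in rational cohomology, and so
\begin{equation}\label{eq:chrho}
\ch\rho^\ell(\Omega)=\prod_j\frac{e^{\ell\xi_j}-1}{e^{\xi_j}-1}=\prod_j\frac{\sinh(\ell\xi_j/2)}{\sinh(\xi_j/2)}.
\end{equation}
The operation $\psi^\ell$ multiplies the component of the Chern character in $H^{2n}$ by $\ell^n$. This gives the second identity.

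Under the last hypothesis, the degree of $\hS\to S$ divides $|\pi_1(G)|\,|K/K^0|$, which is prime to $\ell$. By Lemma~\ref{lem:torsionfree} and Section~\ref{sec:K}, $K_0(S)$ then embeds in $K_0(S)[1/\ell]$. Hence $\psi^\ell$ is injective on $K_0(S)$.
\end{proof}

\begin{example}
The space $SL_3/GL_2$ retracts onto $\C\PP^2$, on which $\Omega$ is the sum of the holomorphic tangent and cotangent bundles. If $t$ is the hyperplane class, then $\sum_j\xi_j^2=6t^2$, and
\[
\ch\O_\epsilon[SL_3/GL_2]=\ell^4+\tfrac14\ell^2(\ell^2-1)\,t^2 .
\]
In particular, no direct sum of copies of this module of finite positive rank is free.
\end{example}

\section{The Bott class of the cotangent bundle}\label{sec:bott}

In this section we work over $\C$, and show that the identity
\begin{equation}\label{eq:star}
\rho^\ell(\Omega)=\ell^d\quad\text{in }K_0(S)[1/\ell]
\end{equation}
is equivalent to conditions (i)--(iii) of Theorem~\ref{thm:B}.

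\subsection{The rational obstruction}

The next proof amounts to a computation of the first two rational Pontryagin classes of compact symmetric spaces. The method is that of Borel--Hirzebruch \cite{BH58}, and the vanishing of these classes has been studied in \cite{Tsh15,MS15}. We include the argument to have the exact list that we need.

\begin{proposition}\label{prop:rational}
If \eqref{eq:star} holds, then every irreducible factor of $S$ is of group type or of Jordan type.
\end{proposition}

\begin{proof}
The pullback of $\Omega$ along $S_i\to\hS\to S$ is the sum of $\Omega_{S_i}$ and a trivial bundle. So we may assume that $G$ is simple and simply connected and $\theta\neq1$; then $K$ is connected. By \eqref{eq:chrho},
\[
0=\log\big(\ell^{-d}\ch\rho^\ell(\Omega)\big)=\frac{\ell^2-1}{24}\sum_j\xi_j^2-\frac{\ell^4-1}{2880}\sum_j\xi_j^4+\cdots .
\]
Hence $\sum_j\xi_j^2=\sum_j\xi_j^4=0$.

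By H.~Cartan's theorem \cite{Car51}, the kernel of the characteristic homomorphism $\C[\fk]^K\to H^*(S,\C)$ is the ideal $I$ generated by the restrictions of the homogeneous elements of $\C[\fg]^G$ of positive degree. Thus the polynomials $v\mapsto\tr_\fp(\ad v)^n$ lie in $I$ for $n=2,4$. So do the polynomials $\tr_\fk(\ad v)^n$, since $\tr_\fg(\ad v)^n\in I$. For $n=2$ this says:
\begin{equation}\label{eq:Killing}
\text{the Killing form of $\fk$ is a multiple of the restricted Killing form of $\fg$.}
\end{equation}

The Killing form of $\fg$ is nondegenerate on the center of $\fk$. If this center is nonzero, \eqref{eq:Killing} forces $\fk$ to be abelian. Then $\fg=\fsl_2$ and $S$ is a quadric. Suppose now that $\fk$ is semisimple and $S$ is not of Jordan type. By the classification of symmetric pairs \cite[Chapter~X]{Hel78}, there are three cases to exclude.

\emph{Case 1: Grassmannians.} Here $(\fg,\fk)=(\fso_{a+b},\fso_a\oplus\fso_b)$ with $a,b\geq3$ and $(a,b)\neq(3,3)$, or $(\fg,\fk)=(\fsp_{a+b},\fsp_a\oplus\fsp_b)$ with $a,b$ even and $(a,b)\neq(2,2)$. The two omitted pairs are $(\fsl_4,\fso_4)$ and $(\fso_5,\fso_4)$. Let $\alpha_n$ and $\beta_n$ be the traces of $v^n$ on $\C^a$ and $\C^b$. Since $\fp=\C^a\otimes\C^b$,
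\[
\tr_\fp(\ad v)^2=b\alpha_2+a\beta_2,\qquad \tr_\fp(\ad v)^4=b\alpha_4+a\beta_4+6\alpha_2\beta_2 .
\]
The first polynomial must be a multiple of $\alpha_2+\beta_2$, so $a=b\geq4$. The second then gives $\alpha_2\beta_2\in I$.

In degree $4$, the ideal $I$ is spanned by multiples of $\alpha_2+\beta_2$, by $\alpha_4+\beta_4$, and, for $\fso_8$, by the Pfaffian. Take $v$ with eigenvalues $\pm v_1,\pm v_2$ on $\C^a$ and $\pm v_3$ on $\C^b$, all others being zero, where $v_1^2+v_2^2+v_3^2=0$. Both $\alpha_2+\beta_2$ and the Pfaffian vanish at $v$. So on this cone $\alpha_2\beta_2=-4v_3^4$ is a constant multiple of $v_1^4+v_2^4+v_3^4$. The point $(1,\sqrt{-1},0)$ shows that the constant is zero, which is absurd.

\emph{Case 2: $\fg$ exceptional and $\fk=\fsl_2\oplus\fk'$}, where $\fsl_2$ belongs to a long root. For $\fg$ of type $G_2,F_4,E_6,E_7,E_8$, the ideal $\fk'$ is $\fsl_2,\fsp_6,\fsl_6,\fso_{12},\mathfrak e_7$, with Dynkin index $3,1,1,1,1$. On a simple ideal of $\fk$, the ratio of the two Killing forms is proportional to the dual Coxeter number divided by the Dynkin index. This quotient is $2$ for the first ideal and $\frac23,4,6,10,18$ for $\fk'$, contradicting \eqref{eq:Killing}.

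\emph{Case 3: $(\fg,\fk)$ is $(\mathfrak f_4,\fso_9)$, $(\mathfrak e_6,\fsp_8)$, $(\mathfrak e_7,\fsl_8)$ or $(\mathfrak e_8,\fso_{16})$.} Here $\fk$ is simple and $\fg$ has no basic invariant of degree $3$ or $4$. So in degree $4$ the ideal $I$ is spanned by $(\tr v^2)^2$, the trace being taken in the natural representation of $\fk$. Modulo this polynomial, $\tr_\fk(\ad v)^4$ equals $(n-8)\tr v^4$, $(n+8)\tr v^4$ or $2n\tr v^4$ for $\fk=\fso_n,\fsp_n$ or $\fsl_n$, respectively. It is nonzero in all four cases.
\end{proof}

\subsection{The torsion obstruction}

\begin{proposition}\label{prop:torsion}
Assume {\rm(i)}. Then \eqref{eq:star} holds if and only if {\rm(ii)} and {\rm(iii)} hold.
\end{proposition}

\begin{proof}
Put $h=(\ell-1)/2$ and $s(y)=\ell^{-1}\sum_{j=-h}^hy^j$. By \eqref{eq:Euler},
\begin{equation}\label{eq:product}
\ell^{-d}\rho^\ell(\Omega)=\omega^h\prod_is(y_i)^{M_i}\quad\text{in }K_0(S)[1/\ell].
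\end{equation}

We first show that $s(y)^M=1$ for a factor of type AI, AII or EIV; we drop the index $i$. In types AI and AII, the tautological bilinear form is nondegenerate where $N\neq0$. In type EIV the same is true of the Hessian matrix of $N$, whose entries are linear and whose determinant is a nonzero multiple of $N^9$. We get an isomorphism $\O(-1)^{\oplus a}\cong\O^{\oplus a}$, with $a=n$, $2n$ or $27$. So $a(y-1)=0$.

Since $\gamma_t(y-1)=1+t(y-1)$, applying $\gamma^2$ gives $\binom a2(y-1)^2=0$. In the three cases $M$ equals $\binom a2+a$, $\binom a2$ and $a$. Therefore $Mw=0$, where $w=y+y^{-1}-2=y^{-1}(y-1)^2$. Hence
\[
1=\gamma_t(Mw)=\big(1+(t-t^2)w\big)^M,
\]
so $\binom Mjw^j=0$ for all $j\geq1$. As $s(y)\in1+w\,\Z[1/\ell][w]$, we conclude that $s(y)^M=1$.

For a quadric factor we have $y_i^2=1$. Since $s(1)=1$ and $s(-1)=1/\ell_*$, the inverse of $s(y_i)^{M_i}$ is
\[
\eta_i=1+c_i(y_i-1),\qquad c_i=\tfrac12(1-\ell_*^{M_i}).
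\]
The integer $c_i$ is even, because $\ell_*\equiv1\pmod4$. By \eqref{eq:product}, the identity \eqref{eq:star} is equivalent to $\omega^h=\prod_i\eta_i$ in $K_0(S)[1/\ell]$, the product running over the quadric factors.

If $y$ is a line bundle with $y^2=1$, then $(1-y)^{j+1}=2^j(1-y)$, so the nilpotent class $y-1$ is killed by a power of $2$. This applies to $\omega$ and to these $y_i$. Thus $\omega^h-\prod_i\eta_i$ is $2$-primary torsion, and it vanishes in $K_0(S)[1/\ell]$ if and only if it vanishes in $K_0(S)$.

The determinant is multiplicative on classes of rank one, and $\det\eta_i=y_i^{c_i}$ is trivial. So $\omega^h=\prod_i\eta_i$ if and only if $\omega^h$ is trivial and $\prod_i\eta_i=1$. These are conditions (ii) and (iii).
\end{proof}

\section{Freeness}\label{sec:freeness}

By Theorem~\ref{thm:class}, the identity \eqref{eq:star} says that $[\O_\epsilon[S]]-\ell^d$ is killed by a power of $\ell$. In this section we show that this class is then zero, and draw the consequences.

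\subsection{Divisibility of Frobenius direct images}\label{sec:div}

\begin{proposition}\label{prop:div}
Assume {\rm(i)}. Let $p$ be an odd prime, $k=\overline\FF_p$, and $z\in F_*K_0(S_k)$. If $z-\rk z$ has finite order, then this order is prime to $p$.
\end{proposition}

\begin{proof}
All groups and varieties in this proof are over $k$.

\emph{Step 1: an \'etale cover.} Let $Z$ be the kernel of $\hG\to G$, a finite central diagonalizable group scheme. Its identity component has odd order, so $Z^0=Z^+\times\Gamma$, where $\theta$ fixes $Z^+$ and inverts $\Gamma$. We have $Z^+\subset\hK$ and $\Gamma\cap\hK=1$.

Let $H$ be the preimage of $K$ in $\hG$. The group $H/Z^0$ is \'etale over $K$, hence smooth. The subgroup $\hK(k)$ has finite index in $H(k)$, since $g^{-1}\theta(g)\in Z(k)$ for $g\in H(k)$. Therefore $H^0=\hK Z^0=\hK\times\Gamma$. The order of $H/H^0$ divides $|Z/Z^0|\,|K/K^0|$, which is prime to $p$ by Proposition~\ref{prop:sp}. So
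\[
Y=\hG/(\hK\times\Gamma)=\hS/\Gamma
\]
is a finite \'etale cover of $S$ of degree prime to $p$. Pullback to $Y$ commutes with $F_*$ and is injective on $p$-primary torsion. It thus suffices to prove the proposition for $Y$. We shall find $e\geq0$ such that
\begin{align}
&p^e\text{ kills the $p$-primary torsion of }K_0(Y),\label{eq:kill}\\
&F_*K_0(Y)\subset p^eK_0(Y).\label{eq:divide}
\end{align}
Granting these, write $z=p^ez'$. Then $z'-\rk z'$ is torsion, and $z-\rk z=p^e(z'-\rk z')$ has order prime to $p$.

\emph{Step 2: the exponent.} Consider the following representations of $\hG$:
\begin{itemize}
\item the characters of $C$;
\item the natural representation of each simple factor $SL_n$, and the $27$-dimensional representation of each simple factor $E_6$, on which $\theta$ is not the identity.
\end{itemize}
The group $\Gamma$ projects trivially to every other simple factor, since such a factor is fixed by $\theta$ or has a center of $2$-power order. Hence the characters $\chi$ by which $\Gamma$ acts on these representations generate its character group. Let $p^e$ be the largest power of $p$ which divides one of their dimensions, with $e=0$ if the list is empty.

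Let $E$ be a representation in the list and $E^\theta$ its twist by $\theta$. As modules over $\hK\times\Gamma$, we have $E\cong E^\theta\otimes\chi^2$. Both $E$ and $E^\theta$ define trivial bundles on $Y$, so $(\dim E)(\chi^2-1)=0$ in $K_0(Y)$. As $\chi$ has odd order, $(\dim E)(\chi-1)=0$.

By \eqref{eq:Mer} and the equality $R(\hK\times\Gamma)=R(\hK)\otimes R(\Gamma)$, the quotient of $K_0(Y)$ by the ideal generated by the elements $\chi-1$ is $K_0(\hS)$. This is torsion-free by Lemma~\ref{lem:torsionfree}, since a torus factor does not change $K_0$. So this ideal contains all torsion, and \eqref{eq:kill} follows.

If $e=0$, then \eqref{eq:divide} is trivial. Otherwise, let $S_1=G_1/G_1^\theta$ be an irreducible factor at which $e$ is attained. By (i), it is of group type, or of type AI, AII or EIV.

\emph{Step 3: group type and types {\rm AI}, {\rm AII}.} We construct a $p$-nilpotent restricted subalgebra $\fu\subset\Lie G_1$, of dimension at least $e$, which meets every conjugate of $\Lie G_1^\theta$ in zero.

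In group type, $G_1$ is the square of $SL_n$ or $E_6$, and every conjugate of $G_1^\theta$ is the graph of an isomorphism. Take for $\fu$ the Lie algebra of a maximal unipotent subgroup of the first factor. Its dimension is $\binom n2$ or $36$, which is at least $e$.

In type AI, we have $e+1\leq p^e\leq n$. Regard $k[s_1,\dots,s_e]/(s_1,\dots,s_e)^2$ as a direct summand of $k^n$. Let $\fu$ consist of the multiplications by linear forms, extended by zero. Every nonzero $v\in\fu$ has rank one. But if $v$ is skew for a nondegenerate symmetric form $b$, then $b(v\,\cdot,\cdot)$ is alternating, so $v$ has even rank.

In type AII, we have $\binom{e+2}2\leq3^e\leq2n$. Define $\fu$ in the same way from $k[s_1,\dots,s_e]/(s_1,\dots,s_e)^3$. For nonzero $v\in\fu$, we have $v^3=0$, and $v^2$ has rank one. But if $v$ is skew for a symplectic form $b$, then $b(v^2\,\cdot,\cdot)$ is alternating, so $v^2$ has even rank.

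Let $U\subset\hG$ be the unipotent group scheme of height one with Lie algebra $\fu$; it has order $p^{\dim\fu}$. The stabilizer of a point of $Y$ has Lie algebra $\operatorname{Ad}(g)\Lie\hK\oplus\Lie\Gamma$ for some $g$. The second summand is central and toral, so all $p$-nilpotent elements lie in the first. Hence $U$ acts freely on $Y$, and the quotient map $\sigma:Y\to Y/U$ is a $U$-torsor \cite[I.5]{Jan03}. The morphism $F$ factors through $\sigma$, since derivations kill $p$-th powers.

By \eqref{eq:Mer}, $K_0(Y)$ is spanned by $\hG$-equivariant bundles. Such a bundle descends, say $E=\sigma^*E_0$, and $\sigma_*E=E_0\otimes\sigma_*\O$. The bundle $\sigma_*\O$ is associated with the regular representation of $U$, all of whose composition factors are trivial. So $[\sigma_*E]=p^{\dim\fu}[E_0]$. Taking the direct image along the finite morphism $Y/U\to Y$ gives \eqref{eq:divide}.

\emph{Step 4: type {\rm EIV}.} Here $p=3$ and $e=3$. Write $\hG=G_1\times\hG_2$ and $\hS=S_1\times\hS_2$. Let $\Gamma'\subset\Gamma$ be the image of the cube map of $\Gamma$. The center of $G_1$ is $\mu_3$, so $\Gamma'\subset\hG_2$, and
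\[
Y':=\hS/\Gamma'=S_1\times Y_2,\qquad Y_2=\hS_2/\Gamma' .
\]
The ring $k[\hS]$ is graded by the characters of $\Gamma$. Its part of degree zero is $k[Y]$, and $k[Y']$ is the sum of the parts whose degrees are killed by $3$. So $a\mapsto a^3$ maps $k[Y']$ into $k[Y]$. Let $f:Y\to Y'$ be the corresponding morphism of schemes. It is finite and surjective, hence flat, and $F$ is the composite of $f$ with the projection $Y'\to Y$. It suffices to show that $f_*[E]$ is divisible by $27$ for each vector bundle $E$ on $Y$.

Every dominant weight of $F_4$ is the restriction of a dominant weight of $E_6$. By unitriangularity, $R(E_6)\to R(F_4)$ is surjective. So \eqref{eq:Mer} shows that pullback $K_0(Y_2)\to K_0(Y')$ is an isomorphism. Its inverse is restriction to $\{x\}\times Y_2$, for any $x\in S_1(k)$.

The group $\mu_3$ acts freely on $S_1$, which has dimension $26$. Cubing therefore defines a finite flat radicial morphism $S_1/\mu_3\to S_1$ of degree $3^{25}$. Its fibre over $x$ is the spectrum of a local Artinian ring $D$ of length $3^{25}$. The restriction of $f_*E$ to $\{x\}\times Y_2$ is the $k[Y]$-module
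\[
E\otimes_{k[S_1/\mu_3]}D,
\]
regarded as a $k[Y_2]$-module through $f$. The map $Y\to S_1/\mu_3$ is flat, being an equivariant map of homogeneous spaces. A composition series of $D$ therefore induces a filtration of this module with $3^{25}$ mutually isomorphic quotients. Thus $f_*[E]$ is divisible by $3^{25}$, and \eqref{eq:divide} holds.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:free}
The following are equivalent:
\begin{itemize}
\item[(a)] $\O_\epsilon[S]$ is a free $\O[S]$-module;
\item[(b)] $\rho^\ell(\Omega)=\ell^d$ in $K_0(S)$;
\item[(c)] $\rho^\ell(\Omega)=\ell^d$ in $K_0(S)[1/\ell]$;
\item[(d)] conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem~\ref{thm:B} hold.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:class} shows that (a) implies (b), and (b) clearly implies (c). Conditions (c) and (d) are equivalent by Propositions~\ref{prop:rational} and~\ref{prop:torsion}.

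Assume (c) and (d), and put $\delta=[\O_\epsilon[S]]-\ell^d$. By \eqref{eq:main}, $\psi^\ell\delta=0$ in $K_0(S)[1/\ell]$. So $\delta$ is killed by a power of $\ell$. Let $p$ be a prime divisor of $\ell$. By Lemma~\ref{lem:step}, $\spc[\O_\epsilon[S]]$ lies in the image of $F_*$. By Propositions~\ref{prop:sp} and~\ref{prop:div}, the order of $\delta$ is prime to $p$. Hence $\delta=0$, and (a) follows from cancellation.
\end{proof}

\begin{remark}
Let $p$ be any odd prime, and let $\zeta\in k=\overline\FF_p$ be the reduction of $\epsilon$. By Theorem~\ref{thm:proj}, Proposition~\ref{prop:sp} and cancellation, $\O_{\zeta,k}[S]$ is free over $k[S]$ if and only if $\O_\epsilon[S]$ is free over $\O[S]$. For $\ell=p$, Theorem~\ref{thm:free} thus also decides when $k[S]$ is free over its subring of $p$-th powers.
\end{remark}

\subsection{Explicit cases}

\begin{corollary}\label{cor:sc}
If $G$ is semisimple and simply connected, then $\O_\epsilon[S]$ is free over $\O[S]$ if and only if {\rm(i)} holds.
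\end{corollary}

\begin{proof}
All $y_i$ are trivial. By \eqref{eq:Euler}, (i) therefore implies (ii) and (iii).
\end{proof}

\begin{corollary}\label{cor:group}
For every connected reductive group $G$, the algebra $\O_\epsilon[G]$ is a free $\O[G]$-module.
\end{corollary}

\begin{proof}
Let $S\cong G$ be the symmetric space of diagonal type for $G\times G$. We recall why its quantization is $\O_\A[G]$. Up to rescaling the Chevalley generators by units of $\A$, the iquantum group is $(\iota\otimes1)\Delta(\U)$, where $\iota$ is the Chevalley involution of the quantum group $\U$ of $G$. The invariant forms are thus the forms $u\otimes v\mapsto g(\iota(u)\mathsf S(v))$ with $g\in\O_\A[G]$, where $\mathsf S$ is the antipode. Hence restriction to the second factor is an algebra isomorphism $\O_\A[S]\to\O_\A[G]$. By \eqref{eq:Fr}, its specializations commute with $\Fr_\ell^*$.

The cotangent bundle of $G$ is trivial, so condition (b) of Theorem~\ref{thm:free} holds.
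\end{proof}

\begin{corollary}\label{cor:simple}
If $G$ is simple and $\theta\neq1$, then $\O_\epsilon[S]$ is free over $\O[S]$ exactly in the cases listed in Theorem~\ref{thm:C}{\rm(3)}.
\end{corollary}

\begin{proof}
By (i), we need only consider $S$ of Jordan type. Then $\omega=y^M$, and (iii) is empty unless $S$ is of quadric type.

In types AII and EIV, $\deg N$ divides $M$. So $\omega$ is trivial and the module is free.

In type AI with $G=SL_n/\mu_r$, the space $S$ is the quotient of $\{N=1\}$ by the scalar action of $\mu_r$. Invertible functions on $\{N=1\}=SL_n/SO_n$ are constant, so $y$ has order exactly $r$ in the Picard group. Thus $\omega$ is trivial if and only if $r$ divides $n(n+1)/2$. As $r\mid n$, this means that $n$ is odd or $n/r$ is even.

In quadric type, $S$ is either the affine quadric, to which Corollary~\ref{cor:sc} applies, or the complement $SO_{d+1}/O_d$ of a smooth quadric $Q\subset\PP^d$. In the second case $y^2=1$, and \eqref{eq:Euler} gives
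\[
\ell\,\rho^\ell(\Omega)=\rho^\ell(y)^{d+1}=\ell^{d+1}+\tfrac12(\ell^{d+1}-1)(y-1).
\]
By condition (c) of Theorem~\ref{thm:free}, it remains to show that $y-1$ has additive order $2^j$, where $j=\lfloor d/2\rfloor$. The quadric $Q$ contains a linear subspace of codimension $j+1$ in $\PP^d$. Its Koszul complex is exact on $S$, so $2^j(1-y)=(1-y)^{j+1}=0$. On the other hand, taking $N$ to be a sum of squares, we have $\mathbb R\PP^d\subset S$, and $y$ restricts to the complexified tautological bundle. By \cite[Theorem~7.3]{Ada62}, the class $y-1$ has order $2^j$ in the complex topological $K$-theory of $\mathbb R\PP^d$. This completes the proof.
\end{proof}

\end{document}
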